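\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mf}{\mathcal{M}(E)}
\newcommand{\Bb}{\mathcal{B}_b(E)}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\allowdisplaybreaks

\title{\bf A short proof of the functional limit theorems for occupation times of supercritical superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
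Let $X$ be a supercritical superprocess with non-local branching whose mean semigroup has Perron--Frobenius behaviour, and let $Y_t=\int_0^tX_s\,\ud s$. T.~Yang recently proved that the fluctuations of $\langle f,Y_t\rangle$ about its random leading term obey one of three functional limit theorems, according to the growth of the centred part of $f$ under the mean semigroup. We give a short proof of all three. The fluctuation, including its random centring, is treated as a single linear functional of the path. One variance formula then gives tightness and the non-Gaussian regime, and one telescoping sum gives both Gaussian regimes. No stochastic calculus or martingale central limit theorem is used. The proof also removes two hypotheses: the fourth moment condition in the critical regime, and the fine continuity condition on the branching mechanism.
\end{abstract}

\section{Introduction}

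A superprocess $X=(X_t)_{t\ge0}$ describes a continuous mass that moves and branches in a space $E$; our general reference is \cite{Li11}. The occupation measure $Y_t:=\int_0^tX_s\,\ud s$ records where this mass has been up to time $t$. Its fluctuations have long been studied for \emph{critical} branching systems, beginning with Cox and Griffeath \cite{CG85} and Iscoe \cite{Iscoe86}. Functional versions can be found in \cite{BGT06} and, for \emph{subcritical} systems with immigration, in \cite{Milos09}.

For \emph{supercritical} systems, most of the literature concerns the state at a given time. Kesten and Stigum \cite{KS66} and Athreya \cite{Ath69} found three kinds of second-order behaviour for multitype processes, and Janson \cite{Jan04} proved functional theorems. The same trichotomy holds for superprocesses with local branching \cite{RSZ15,RSZ17}, and for non-local branching particle systems \cite{DH25} and superprocesses \cite{Yang25}. Occupation times of supercritical superprocesses were treated only recently, by Yang \cite{Yang26}. If $(\lambda_1,\varphi,\tphi)$ is the leading eigentriplet of the mean semigroup and $W^\varphi_\infty$ is the limit of the martingale $\e^{-\lambda_1t}\langle\varphi,X_t\rangle$, then Theorems 1.7--1.9 of that paper describe the limit, after normalisation, of
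\begin{equation}\label{Z}
Z^{(t)}_s(f):=\e^{-\lambda_1(t+s)}\langle f,Y_{t+s}\rangle-\lambda_1^{-1}\langle f,\tphi\rangle W^\varphi_\infty,\qquad s\ge0,
\end{equation}
as a random continuous function of $s$.

The aim of this paper is to prove these three theorems by a much shorter argument. We obtain them under weaker hypotheses. The regularity assumption (H1) and the fourth moment assumption (M4) of \cite{Yang26} are dropped, and the initial state may be any nonzero finite measure. No result of \cite{Yang25} or \cite{Yang26} is used.

The paper is organised as follows. The rest of this section describes the model, states the results and compares the method with earlier work. Section \ref{sec2} contains a law of large numbers and the second moment estimates. In Section \ref{sec3} we prove convergence of finite-dimensional distributions, tightness, and then the theorems. Three short verifications are placed in the appendix.

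\medskip

\noindent\textit{Notation:} $E$ is a Lusin space, $\Bb$ is the space of bounded real Borel functions on $E$ with the supremum norm $\|\cdot\|$, and $\mf$ is the space of finite measures on $E$ with the weak topology. We write $\langle f,\mu\rangle$ or $\mu(f)$ for $\int f\,\ud\mu$, and use the same symbol for a probability and its expectation. The constant $c$ may change from line to line. It may depend on the model and on fixed data such as $f$ and $\mu$, but not on running variables such as $t,u,v,n,m,x,\epsilon$. If $(u,x)\mapsto h_u(x)$ is Borel, then $u\mapsto\|h_u\|$ is Lebesgue measurable by the measurable projection theorem, so it may be integrated. The space $\mathcal C[0,\infty)$ carries the topology of locally uniform convergence.

\subsection{Non-local branching superprocess}

Let $\xi$ be a Borel right process in $E$ with semigroup $(P_t)$, and let
\[
\psi(x,f)=a(x)f(x)+b(x)f(x)^2-\eta(x,f)+\int\big(\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu).
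\]
Here $a,b\in\Bb$, $b\ge0$, $\eta$ is a bounded kernel on $E$, and $H$ is a kernel from $E$ to $\mf\setminus\{0\}$ with
\[
\sup_x\int\big(\nu(1)\wedge\nu(1)^2+\nu(E\setminus\{x\})\big)H(x,\ud\nu)<\infty .
\]
The $(P_t,\psi)$-superprocess is the Markov process $(X_t,\mathcal F_t,\pp_\mu)$ in $\mf$ such that $\pp_\mu[\e^{-X_t(f)}]=\e^{-\mu(V_tf)}$ for nonnegative $f\in\Bb$, where $V_tf$ is the locally bounded nonnegative solution of
\[
V_tf=P_tf-\int_0^tP_s\big[\psi(\cdot,V_{t-s}f)\big]\,\ud s .
\]
We take $X$ to be a Borel right process, as we may by \cite[Theorem 5.12]{Li11}.

\subsection{Weighted occupation times and moment formulae}

We assume throughout the second moment condition
\begin{description}
\item[(M2)] $\sup_{x\in E}\int_{\nu(1)>1}\nu(1)^2H(x,\ud\nu)<\infty$.
\end{description}
Under (M2) the symmetric bilinear map
\[
\vartheta[f,g](x):=2b(x)f(x)g(x)+\int\nu(f)\nu(g)H(x,\ud\nu)
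\]
satisfies $\|\vartheta[f,g]\|\le c\|f\|\|g\|$ and $\vartheta[f]:=\vartheta[f,f]\ge0$.

We use two further facts about $X$. The first consists of the moment formulae \cite[Propositions 2.27 and 2.38]{Li11}. There is a semigroup of kernels $(T_t)$ on $E$, with $\|T_t1\|\le\e^{ct}$, such that for $f\in\Bb$ and $\mu\in\mf$,
\begin{equation}\label{moments}
\pp_\mu[X_t(f)]=\langle T_tf,\mu\rangle,\qquad
\Var_\mu[X_t(f)]=\int_0^t\langle T_u\vartheta[T_{t-u}f],\mu\rangle\,\ud u .
\end{equation}
The second is the branching property \cite[Corollary 5.17]{Li11}. For nonnegative $h,g\in\Bb$ and $t\ge0$, there is a nonnegative $w\in\Bb$ such that $\pp_\nu[\e^{-X_t(h)-Y_t(g)}]=\e^{-\nu(w)}$ for all $\nu\in\mf$. Now consider
\begin{equation}\label{zeta}
\zeta=X_1(h)+\int_0^1X_u(g_u)\,\ud u,\qquad h\in\Bb,\quad u\mapsto g_u\in\Bb\text{ a step function}.
\end{equation}
Applying the branching property and the Markov property on each step in turn, we get
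\begin{equation}\label{branching}
\pp_\nu[\e^{-\zeta}]=\exp\big\langle\log\pp_{\delta_\cdot}[\e^{-\zeta}],\nu\big\rangle
\qquad\text{whenever }h\ge0\text{ and all }g_u\ge0 .
\end{equation}

Put $M_t[f]:=\int_0^tT_sf\,\ud s$. By a \emph{linear functional} we mean a finite real linear combination $\Phi$ of variables $X_t(f)$ and $Y_t(f)$. Its \emph{profile} $(h_u)_{u\ge0}$ is the same linear combination of the corresponding functions
\[
1_{\{u\le t\}}T_{t-u}f\qquad\text{and}\qquad M_{(t-u)^+}[f].
\]
Thus $h_u(x)$ is the expected contribution to $\Phi$ of a unit mass placed at $x$ at time $u$.

\begin{lemma}\label{lem:var}
If $\Phi$ is a linear functional with profile $(h_u)$, then for every $\mu\in\mf$,
\begin{equation}\label{var}
\pp_\mu[\Phi]=\langle h_0,\mu\rangle,\qquad
\Var_\mu[\Phi]=\int_0^\infty\langle T_u\vartheta[h_u],\mu\rangle\,\ud u .
\end{equation}
\end{lemma}

This follows from \eqref{moments} and Fubini's theorem; see Appendix \ref{A1}.

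\subsection{Assumptions}

Our only assumption besides (M2) is the following. We keep its name from \cite{Yang26}, where examples are given.
\begin{description}
\item[(H2)] There are $\lambda_1>0$, a positive $\varphi\in\Bb$ and $\tphi\in\mf$ with $\langle\varphi,\tphi\rangle=1$ such that $T_t\varphi=\e^{\lambda_1t}\varphi$ and $\langle T_tf,\tphi\rangle=\e^{\lambda_1t}\langle f,\tphi\rangle$ for all $t\ge0$ and $f\in\Bb$, and
\[
\triangle_t:=\sup_{0\le f\le1}\big\|\e^{-\lambda_1t}T_tf-\langle f,\tphi\rangle\varphi\big\|\longrightarrow0\qquad\text{as }t\to\infty .
\]
\end{description}
Since $\|T_t1\|$ is locally bounded, (H2) implies that $\triangle_t$ is bounded and that $\|T_tf\|\le c\,\e^{\lambda_1t}\|f\|$. We abbreviate
\[
\bar f:=\langle f,\tphi\rangle,\qquad\tilde f:=f-\bar f\varphi,\qquad Q(f,g):=\langle\vartheta[f,g],\tphi\rangle .
\]

\subsection{Main results}

Define
\begin{align*}
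\mathcal D_{\rm S}&:=\big\{f\in\Bb:\ \limsup_{t\to\infty}t^{-1}\log\|T_t\tilde f\|<\lambda_1/2\big\},\\
\mathcal D(\lambda,r)&:=\big\{f\in\Bb:\ t^{-r}\e^{-\lambda t}T_t\tilde f\text{ converges uniformly to some }f^*\in\Bb\big\}.
\end{align*}
These are the classes of \cite{Yang26}. For $f\in\mathcal D_{\rm S}$ and $d\ge0$, set
\begin{align*}
\sigma(d)&:=\int_0^\infty\e^{-\lambda_1v}Q(M_{v+d}[\tilde f],M_v[\tilde f])\,\ud v,
\qquad\kappa(d):=\lambda_1^{-3}(2+\lambda_1d)\,Q(\varphi,\varphi),\\
\varsigma(d)&:=-\frac1{\lambda_1}\Big(\int_0^dQ(M_v[\tilde f],\varphi)\,\ud v+\int_0^\infty\e^{-\lambda_1v}Q(M_{v+d}[\tilde f],\varphi)\,\ud v\Big).
\end{align*}
In the three theorems, (H2) and (M2) are in force and $\mu\in\mf\setminus\{0\}$ is arbitrary. The symbol $\stackrel{d}{\to}$ denotes convergence in law in $\mathcal C[0,\infty)$, under $\pp_\mu$, as $t\to\infty$.

\begin{theorem}[Small regime]\label{thm1}
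If $f\in\mathcal D_{\rm S}$, then
\[
\big(\e^{\lambda_1(t+s)/2}Z^{(t)}_s(f)\big)_{s\ge0}\stackrel{d}{\to}\sqrt{W^\varphi_\infty}\,G .
\]
Here $G$ is a continuous centred Gaussian process, independent of $W^\varphi_\infty$, with $\Cov(G_s,G_{s'})=\Gamma(|s-s'|)$ and
\begin{equation}\label{Gamma}
\Gamma(d):=\e^{-\lambda_1d/2}\Big(\sigma(d)+\bar f^{\,2}\kappa(d)+\bar f\big(\varsigma(0)+\varsigma(d)\big)\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Critical regime]\label{thm2}
If $r\ge0$ and $f\in\mathcal D(\lambda_1/2,r)$, then
\[
\big((t+s)^{-r-1/2}\e^{\lambda_1(t+s)/2}Z^{(t)}_s(f)\big)_{s\ge0}\stackrel{d}{\to}
\frac2{\lambda_1}\sqrt{\frac{Q(f^*,f^*)}{1+2r}W^\varphi_\infty}\;N .
\]
The limit is constant in $s$, and $N$ is standard normal and independent of $W^\varphi_\infty$.
\end{theorem}

\begin{theorem}[Large regime]\label{thm3}
Let $f\in\mathcal D(\lambda,r)$, where either $\lambda_1/2<\lambda<\lambda_1$ and $r\ge0$, or $(\lambda,r)=(\lambda_1,0)$.
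\begin{description}
\item[(i)] The process $W^{f^*}_t:=\e^{-\lambda t}X_t(f^*)$ is a martingale bounded in $L^2(\pp_\mu)$. It converges almost surely and in $L^2$ to a limit $W^{f^*}_\infty$, and
$\Var_\mu[W^{f^*}_\infty]=\int_0^\infty\e^{-2\lambda u}\langle T_u\vartheta[f^*],\mu\rangle\,\ud u<\infty$.
\item[(ii)] $\big((t+s)^{-r}\e^{(\lambda_1-\lambda)(t+s)}Z^{(t)}_s(f)\big)_{s\ge0}\stackrel{d}{\to}\lambda^{-1}W^{f^*}_\infty$, the limit being constant in $s$.
\end{description}
\end{theorem}

\subsection{Outline and related literature}

The proof in \cite{Yang26} splits $f$ into $\tilde f$ and a multiple of $\varphi$, and then splits the $\varphi$-part into a martingale and the tail of $W^\varphi$. The pieces have jumps. They need separate tightness arguments, a stochastic integral representation, a stable martingale limit theorem and the computation of their cross covariances. The critical regime has its own proof, based on fourth moments and a recursion over the observation times.

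We keep the fluctuation in one piece, which simplifies the proof in three ways.
\begin{itemize}
\item Its profile is a translate of a single function $K_v$, $v\in\R$, whose values for $v<0$ account for the random centring. Every moment we need is then given by \eqref{var}.
\item Its paths are absolutely continuous, and its derivative is again a linear functional. Tightness therefore follows from \eqref{var} too.
\item We condition at every integer time. In both Gaussian regimes, each unit step is dominated by a small constant times one fixed square-integrable functional of the path. A second-order expansion then suffices, and no fourth moment is needed.
\end{itemize}

Several ingredients come from earlier work. The decomposition into martingale increments over unit intervals, studied through conditional characteristic functions, was used by Marks and Mi\l o\'s \cite{MM18} for branching Ornstein--Uhlenbeck processes with heavy-tailed offspring. They note that it also shortens proofs in the finite variance case. Ren, Song, Sun and Zhao \cite{RSSZ19} carried it over to super Ornstein--Uhlenbeck processes. These two papers are the closest to ours in method. Martingale arrays were applied to branching processes by Asmussen and Keiding \cite{AK78}, and our telescoping sum is a form of the classical Lindeberg--L\'evy argument; see \cite{HH80}. Encoding martingale limits by a function that does not vanish at negative times follows Iksanov, Kolesko and Meiners \cite{IKM24}. The profile is the integrand in the stochastic integral representation of \cite{PY20}, although we do not use that representation. The law of large numbers and the exponential form of conditional characteristic functions are central in \cite{Yang25,Yang26}. The Fubini argument for Lemma \ref{lem:var}, and an $L^2$ increment bound for the $\tilde f$-part, appear in \cite{Yang26}. We prove everything we need from these sources.

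\section{Preliminaries}\label{sec2}

From now on $\mu\ne0$ is fixed, and we write $\pp:=\pp_\mu$, $W_t:=\e^{-\lambda_1t}X_t(\varphi)$ and $W:=W^\varphi_\infty$.

\subsection{Martingale limits and a law of large numbers}

\begin{lemma}\label{lem:mart}
Let $g\in\Bb$ and $\lambda>\lambda_1/2$ satisfy $T_tg=\e^{\lambda t}g$ for all $t\ge0$. Then $W^g_t:=\e^{-\lambda t}X_t(g)$ is an $L^2$-bounded martingale, and converges almost surely and in $L^2$ to a limit $W^g_\infty$. Assign to $W^g_\infty$ the profile $\e^{-\lambda u}g$. Then \eqref{var} remains true when such limits are admitted as terms of $\Phi$, and
\begin{equation}\label{L2}
\pp[\Phi^2]\le c\Big(\|h_0\|^2+\int_0^\infty\e^{\lambda_1u}\|h_u\|^2\,\ud u\Big),
\end{equation}
where $c$ depends only on the model and on $\mu(1)$.
\end{lemma}

\begin{proof}
The martingale property follows from \eqref{moments} and the Markov property. The profile of $W^g_t$ is $1_{\{u\le t\}}\e^{-\lambda u}g$. Since $\|T_u\vartheta[h]\|\le c\,\e^{\lambda_1u}\|h\|^2$, \eqref{var} implies \eqref{L2}, and \eqref{L2} shows that $W^g$ is bounded in $L^2$. Its paths are right continuous (Appendix \ref{A3}), so it converges almost surely and in $L^2$.

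Suppose $\Phi$ contains such limits. Replacing each $W^g_\infty$ by $W^g_n$, with $n$ large, multiplies the profile by $1_{\{u\le n\}}$. Letting $n\to\infty$ gives \eqref{var}, and hence \eqref{L2}, for $\Phi$.
\end{proof}

For $f\in\Bb$, consider the fluctuation and its time derivative,
\[
S_t:=Y_t(f)-\lambda_1^{-1}\bar f\,\e^{\lambda_1t}W,\qquad
\dot S_t:=X_t(f)-\bar f\,\e^{\lambda_1t}W .
\]
Thus $Z^{(t)}_s(f)=\e^{-\lambda_1(t+s)}S_{t+s}$. Since $T_vf=T_v\tilde f+\bar f\e^{\lambda_1v}\varphi$, the profile of $\dot S_t$ is $u\mapsto k_{t-u}$ and that of $S_t$ is $u\mapsto K_{t-u}$, where for $v\in\R$,
\begin{equation}\label{K}
k_v:=\begin{cases}T_v\tilde f,&v\ge0,\\-\bar f\,\e^{\lambda_1v}\varphi,&v<0,\end{cases}
\qquad
K_v:=\int_{-\infty}^vk_w\,\ud w=M_{v^+}[\tilde f]-\frac{\bar f}{\lambda_1}\big(1\wedge\e^{\lambda_1v}\big)\varphi .
\end{equation}

\begin{lemma}\label{lem:lln}
As $m\to\infty$,
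\[
\tau_m:=\sup_{n\ge m}\ \sup_{\|f\|\le1}\pp\big[\,|\e^{-\lambda_1n}X_n(f)-\bar f\,W_m|\,\big]\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $D(v)$ be the supremum of $\e^{-\lambda_1w}\|k_w\|$ over all $w\ge v$ and $\|f\|\le1$. For $w\ge0$ this quantity is at most $2\triangle_w$. So $D$ is bounded on $\R$ and tends to $0$ at $+\infty$. By \eqref{L2} and dominated convergence,
\[
\sup_{\|f\|\le1}\pp\big[(\e^{-\lambda_1n}\dot S_n)^2\big]\le c\Big(D(n)^2+\int_0^\infty\e^{-\lambda_1u}D(n-u)^2\,\ud u\Big)\longrightarrow0 .
\]
Since $W_m\to W$ in $L^2$, the lemma follows.
\end{proof}

\subsection{Second moments of the fluctuation}\label{sec2.2}

Fix $f$ as in one of the three theorems. In the critical regime put $\lambda:=\lambda_1/2$. In the small regime put $r:=0$ and choose $\lambda\in(0,\lambda_1/2)$ such that $\|T_v\tilde f\|\le c\,\e^{\lambda v}$ for $v\ge0$. For $t\ge1$ and $v\in\R$, define
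\[
\alpha(t):=\begin{cases}\e^{-\lambda_1t/2}&\text{(small)},\\t^{-r-1/2}\e^{-\lambda_1t/2}&\text{(critical)},\\t^{-r}\e^{-\lambda t}&\text{(large)},\end{cases}
\qquad
\beta(v):=\begin{cases}(1+v)^r\e^{\lambda v},&v\ge0,\\\e^{\lambda_1v},&v<0.\end{cases}
\]
In each theorem, the process under study is $(R_{t+s})_{s\ge0}$, where
\[
R_t:=\alpha(t)S_t .
\]
The logarithmic derivative of $\beta$ lies between $\lambda$ and $\lambda_1+r$, so
\begin{equation}\label{beta}
\e^{\lambda w}\beta(v)\le\beta(v+w)\le\e^{(\lambda_1+r)w}\beta(v),\qquad v\in\R,\ w\ge0 .
\end{equation}

\begin{lemma}\label{lem:K}
\begin{description}
\item[(i)] $\|k_v\|+\|K_v\|\le c\,\beta(v)$ for all $v\in\R$.
\item[(ii)] In the critical and large regimes, $T_uf^*=\e^{\lambda u}f^*$ for $u\ge0$, and $K_v/\beta(v)\to f^*/\lambda$ uniformly as $v\to\infty$.
\item[(iii)] For $t\ge1$,
\[
\alpha(t)\beta(t)\le c\qquad\text{and}\qquad\alpha(t)^2\int_0^\infty\e^{\lambda_1u}\beta(t-u)^2\,\ud u\le c .
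\]
In the small and critical regimes, $\alpha(t)\beta(t)\to0$.
\end{description}
\end{lemma}

\begin{proof}
The bound on $k_v$ holds by the assumption on $f$ and the local boundedness of $\|T_v1\|$. By \eqref{beta} it gives $\|k_{v-w}\|\le c\,\e^{-\lambda w}\beta(v)$ for $w\ge0$. As $K_v=\int_0^\infty k_{v-w}\,\ud w$, this proves (i).

In (ii), $k_{v+u}/\beta(v)\to\e^{\lambda u}f^*$ uniformly on $E$, for each $u\in\R$. The first claim follows from $T_uk_v=k_{v+u}$ for $u,v\ge0$. The second follows by dominated convergence in the integral for $K_v$.

The statements about $\alpha(t)\beta(t)$ are immediate. The integral in (iii) equals
\[
\e^{\lambda_1t}\Big(\frac1{\lambda_1}+\int_0^t(1+v)^{2r}\e^{(2\lambda-\lambda_1)v}\,\ud v\Big).
\]
This is $O(\e^{\lambda_1t})$, $O(t^{2r+1}\e^{\lambda_1t})$ or $O(t^{2r}\e^{2\lambda t})$ in the small, critical or large regime, respectively.
\end{proof}

\section{Proofs of the main results}\label{sec3}

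\subsection{Convergence of finite-dimensional distributions}

We first expand the characteristic function of one unit step. Put
\[
\Lambda:=X_1(1)+Y_1(1),\qquad
\omega_\epsilon(x):=\epsilon+\pp_{\delta_x}\big[\Lambda^2(1\wedge\epsilon\Lambda)\big],\qquad0<\epsilon\le1 .
\]
By \eqref{L2}, $\sup_x\pp_{\delta_x}[\Lambda^2]<\infty$. Hence the functions $\omega_\epsilon$ are uniformly bounded and decrease pointwise to $0$ as $\epsilon\downarrow0$. Fix $\epsilon_*\in(0,1]$ with $\epsilon_*\sup_x\pp_{\delta_x}[\Lambda]\le1/4$.

\begin{lemma}\label{lem:step}
Let $\zeta$ be as in \eqref{zeta}, with $\|h\|\le\epsilon$ and $\|g_u\|\le\epsilon$ for all $u$, where $\epsilon\le\epsilon_*$. Then there is a Borel function $\ell:E\to\mathbb C$ with $\re\ell\le0$ and $\|\ell\|\le c\epsilon^2$ such that, for all $\nu\in\mf$ and $x\in E$,
\[
\pp_\nu\big[\e^{\ii(\zeta-\pp_\nu[\zeta])}\big]=\e^{\langle\ell,\nu\rangle},\qquad
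\big|\ell(x)+\tfrac12\Var_{\delta_x}[\zeta]\big|\le c\,\epsilon^2\omega_\epsilon(x).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_1-\zeta_2$, where $\zeta_1$ and $\zeta_2$ are formed from the positive and the negative parts of $h$ and $g$. Then $\zeta_1+\zeta_2\le\epsilon\Lambda$. Let $U:=\{z\in\mathbb C:|z|\le2,\ \re z\ge0\}$ and
\[
\phi_\nu(z_1,z_2):=\pp_\nu[\e^{-z_1\zeta_1-z_2\zeta_2}],\qquad(z_1,z_2)\in U^2 .
\]
We have $|\phi_{\delta_x}-1|\le2\epsilon\,\pp_{\delta_x}[\Lambda]\le1/2$, so the principal logarithm $\Log\phi_{\delta_x}$ is defined and uniformly bounded. The functions $\phi_\nu$ and $\exp\langle\Log\phi_{\delta_\cdot},\nu\rangle$ are continuous on $U^2$ and holomorphic in its interior. By \eqref{branching} they agree at real points, hence everywhere, and in particular at $(-\ii,\ii)$. This gives the first formula with
\[
\ell(x):=\Log\pp_{\delta_x}[\e^{\ii\zeta}]-\ii\,\pp_{\delta_x}[\zeta],
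\]
and clearly $\re\ell\le0$.

Let $y:=\pp_{\delta_x}[\e^{\ii\zeta}]-1$. Since $|\e^{\ii\zeta}-1-\ii\zeta+\zeta^2/2|\le\zeta^2(1\wedge|\zeta|)$ and $|\zeta|\le\epsilon\Lambda$,
\[
y=\ii\,\pp_{\delta_x}[\zeta]-\tfrac12\pp_{\delta_x}[\zeta^2]+O\big(\epsilon^2\omega_\epsilon(x)\big).
\]
Therefore $\Log(1+y)=y-y^2/2+O(|y|^3)=y+\frac12\pp_{\delta_x}[\zeta]^2+O(\epsilon^3)$, with constants independent of $x$. This gives the estimate, which in turn gives $\|\ell\|\le c\epsilon^2$.
\end{proof}

\begin{proposition}\label{prop:clt}
Consider the small or the critical regime. Fix $s_1,\dots,s_p\ge0$ and $\theta_1,\dots,\theta_p\in\R$. Let $\Phi:=\sum_j\theta_jR_{t+s_j}$, with profile $h_u=\sum_j\theta_j\alpha(t+s_j)K_{t+s_j-u}$. Suppose that, as $t\to\infty$,
\[
\Sigma_t:=\int_0^\infty\e^{\lambda_1u}Q(h_u,h_u)\,\ud u\longrightarrow\Sigma .
\]
Then $\pp[\e^{\ii\Phi}]\to\pp[\e^{-\Sigma W/2}]$.
\end{proposition}

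\begin{proof}
We suppress the dependence on $t$ in the notation.

\smallskip\noindent\textit{Step 1: unit increments.}
Put $g_u:=\sum_j\theta_j\alpha(t+s_j)1_{\{u<t+s_j\}}f$. For a suitable real number $C=C(t)$,
\[
\Phi=\int_0^\infty X_u(g_u)\,\ud u-CW,\qquad
h_u=\int_u^\infty T_{s-u}g_s\,\ud s-C\e^{-\lambda_1u}\varphi .
\]
For integers $n\ge0$, define
\[
\Phi_n:=X_n(h_n)+\int_0^nX_u(g_u)\,\ud u,\qquad
\zeta_n:=X_1(h_{n+1})+\int_0^1X_u(g_{n+u})\,\ud u .
\]
For large $n$ we have $\Phi_n=\Phi+C(W-W_n)$, so $\Phi_n\to\Phi$ almost surely. By the semigroup property, $\zeta_n$ has profile $1_{\{u\le1\}}h_{n+u}$. Hence Lemma \ref{lem:var} and (H2) give
\begin{equation}\label{zetan}
\pp_\nu[\zeta_n]=\nu(h_n),\qquad
\e^{\lambda_1n}\langle\Var_{\delta_\cdot}[\zeta_n],\tphi\rangle=\int_n^{n+1}\e^{\lambda_1u}Q(h_u,h_u)\,\ud u .
\end{equation}

By Lemma \ref{lem:K}(i) and \eqref{beta}, both $\|h_u\|$ and $\|g_u\|$ are at most $c\,\alpha(t)\beta(t-u)$. (For $g_u$, note that $\beta(t-u)\ge\beta(-s_j)$ when $u<t+s_j$.) So for $u\ge n$ they are at most $\epsilon_n:=c\,\alpha(t)\beta(t-n)$. By Lemma \ref{lem:K}(iii) and \eqref{beta},
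\begin{equation}\label{eps}
\epsilon_n\le\epsilon_0,\qquad\lim_{t\to\infty}\epsilon_0=0,\qquad\sum_{n\ge0}\e^{\lambda_1n}\epsilon_n^2\le c .
\end{equation}

Thus, once $t$ is large, Lemma \ref{lem:step} applies to every $\zeta_n$. Let $\ell_n$ be the resulting function. The increment $\Phi_{n+1}-\Phi_n$ equals $\zeta_n$, evaluated on the path $X_{n+\cdot}$, minus $X_n(h_n)$. So the Markov property yields
\begin{equation}\label{cond}
\pp\big[\e^{\ii(\Phi_{n+1}-\Phi_n)}\,\big|\,\mathcal F_n\big]=\e^{X_n(\ell_n)} .
\end{equation}
Put $q_n:=\e^{\lambda_1n}\langle\ell_n,\tphi\rangle$. Then $\re q_n\le0$ and $|q_n|\le c\,\e^{\lambda_1n}\epsilon_n^2$. By Lemma \ref{lem:step}, \eqref{zetan} and \eqref{eps},
\[
\Big|\sum_{n\ge0}q_n+\frac{\Sigma_t}2\Big|\le c\,\langle\omega_{\epsilon_0},\tphi\rangle\longrightarrow0\qquad\text{as }t\to\infty .
\]
Moreover $|\Phi_m|\le\epsilon_0(X_m(1)+Y_m(1))$. Consequently, for every fixed $m$,
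\begin{equation}\label{start}
\Phi_m\to0\ \text{ a.s.}\qquad\text{and}\qquad\sum_{n\ge m}q_n\to-\Sigma/2\qquad\text{as }t\to\infty .
\end{equation}

\smallskip\noindent\textit{Step 2: telescoping.}
Fix $m$ and set
\[
B_n:=\exp\Big(\ii\Phi_n+W_m\sum_{j\ge n}q_j\Big),\qquad n\ge m .
\]
Then $|B_n|\le1$, $B_n\to\e^{\ii\Phi}$ as $n\to\infty$, and
\[
B_{n+1}-B_n=\exp\Big(\ii\Phi_n+W_m\sum_{j>n}q_j\Big)\Big(\e^{\ii(\Phi_{n+1}-\Phi_n)}-\e^{W_mq_n}\Big).
\]
The first factor is $\mathcal F_n$-measurable and has modulus at most $1$. Condition on $\mathcal F_n$, and use \eqref{cond} and the fact that $\exp$ is $1$-Lipschitz on the left half-plane. This gives
\[
\big|\pp[B_{n+1}-B_n]\big|\le\pp\big[\,|X_n(\ell_n)-q_nW_m|\,\big]\le2\e^{\lambda_1n}\|\ell_n\|\,\tau_m\le c\,\e^{\lambda_1n}\epsilon_n^2\,\tau_m ,
\]
where the definition of $\tau_m$ was applied to the real and imaginary parts of $\ell_n$. Summing over $n\ge m$ and using \eqref{eps}, we get $|\pp[\e^{\ii\Phi}]-\pp[B_m]|\le c\,\tau_m$. By \eqref{start},
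\[
\limsup_{t\to\infty}\big|\pp[\e^{\ii\Phi}]-\pp[\e^{-\Sigma W_m/2}]\big|\le c\,\tau_m .
\]
Now let $m\to\infty$ and apply Lemma \ref{lem:lln}.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
In all three regimes,
\begin{equation}\label{incr}
\pp[R_u^2]\le c\qquad\text{and}\qquad\pp[(R_v-R_u)^2]\le c\,(v-u)^2,\qquad u,v\ge1 .
\end{equation}
Hence the family $\{(R_{t+s})_{s\ge0}:t\ge1\}$ is tight in $\mathcal C[0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{L2} and Lemma \ref{lem:K}(i) and (iii), $\alpha(t)^2\,\pp[S_t^2+\dot S_t^2]\le c$ for $t\ge1$. Since $|\alpha'|\le c\alpha$ on $[1,\infty)$, the integrand in
\[
R_v-R_u=\int_u^v\big(\alpha(t)\dot S_t+\alpha'(t)S_t\big)\,\ud t
\]
is bounded in $L^2$. Minkowski's inequality gives \eqref{incr}. Tightness follows from Kolmogorov's moment criterion \cite[Corollary 16.9]{Kal02}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1}--\ref{thm3}}

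By Proposition \ref{prop:tight}, it remains to identify the limits of the finite-dimensional distributions of $(R_{t+s})_{s\ge0}$. Substituting $v=t-u$ in Proposition \ref{prop:clt} gives $\Sigma_t=\sum_{i,j}\theta_i\theta_j\Gamma_t(s_i,s_j)$, where
\begin{equation}\label{Gammat}
\Gamma_t(s,s'):=\alpha(t+s)\alpha(t+s')\,\e^{\lambda_1t}\int_{-\infty}^t\e^{-\lambda_1v}Q(K_{v+s},K_{v+s'})\,\ud v .
\end{equation}
Suppose that $\Gamma_t$ converges pointwise. Its limit is nonnegative definite, so it is the covariance of a centred Gaussian process $G$, which we take independent of $W$. Proposition \ref{prop:clt} then says that the finite-dimensional characteristic functions of $(R_{t+s})_{s\ge0}$ converge to those of $\sqrt W\,G$. So in the two Gaussian regimes we only have to compute the limit of \eqref{Gammat}.

\begin{proof}[Proof of Theorem \ref{thm1}]
The factor in front of the integral in \eqref{Gammat} is $\e^{-\lambda_1(s+s')/2}$. The integrand is at most $c\,\e^{-\lambda_1v}\beta(v)^2$ in absolute value, and this is integrable on $\R$. Translating $v$, we find with $d=|s-s'|$ that
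\begin{equation}\label{Gamma2}
\lim_{t\to\infty}\Gamma_t(s,s')=\e^{-\lambda_1d/2}\int_\R\e^{-\lambda_1v}Q(K_v,K_{v+d})\,\ud v .
\end{equation}
Inserting \eqref{K} shows that this equals $\Gamma(d)$; see Appendix \ref{A2}. By Fatou's lemma and \eqref{incr}, $\pp[W]\Var[G_s-G_{s'}]\le c(s-s')^2$. As $\pp[W]=\mu(\varphi)>0$, Kolmogorov's continuity theorem gives a continuous version of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The factor in front of the integral in \eqref{Gammat} is now asymptotic to $t^{-2r-1}\e^{-\lambda_1(s+s')/2}$. By Lemma \ref{lem:K}, the integral over $(-\infty,1]$ is finite, and as $v\to\infty$ the integrand equals
\[
v^{2r}\e^{\lambda_1(s+s')/2}\big(4\lambda_1^{-2}Q(f^*,f^*)+o(1)\big).
\]
Hence $\Gamma_t(s,s')\to4\lambda_1^{-2}Q(f^*,f^*)/(1+2r)$ for all $s,s'$. A centred Gaussian process with this constant covariance is a constant process with the stated variance.
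\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) follows from Lemma \ref{lem:K}(ii) and Lemma \ref{lem:mart}. For (ii), note that $R_t-\lambda^{-1}W^{f^*}_\infty$ has profile
\[
h_u=\alpha(t)K_{t-u}-\lambda^{-1}\e^{-\lambda u}f^* .
\]
As $t\to\infty$ we have $\alpha(t)\beta(t-u)\to\e^{-\lambda u}$, so $\|h_u\|\to0$ for each $u\ge0$ by Lemma \ref{lem:K}(ii). Also $\|h_u\|\le c\,\e^{-\lambda u}$, by \eqref{beta} and Lemma \ref{lem:K}(i) and (iii). Since $2\lambda>\lambda_1$, \eqref{L2} and dominated convergence give $R_t\to\lambda^{-1}W^{f^*}_\infty$ in $L^2$. The finite-dimensional distributions therefore converge as claimed.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:var}}\label{A1}

Write $\Phi=\int X_s(f_s)\,\gamma(\ud s)$, where $\gamma$ is Lebesgue measure on a bounded interval plus finitely many atoms, and $(s,x)\mapsto f_s(x)$ is bounded and Borel. Then
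\[
h_u=\int_{[u,\infty)}T_{s-u}f_s\,\gamma(\ud s),
\]
and the formula for the mean follows from \eqref{moments}. For $s\le t$, the Markov property and polarisation in \eqref{moments} give
\begin{align*}
\Cov_\mu\big(X_s(f_s),X_t(f_t)\big)&=\Cov_\mu\big(X_s(f_s),X_s(T_{t-s}f_t)\big)\\
&=\int_0^{s\wedge t}\langle T_u\vartheta[T_{s-u}f_s,T_{t-u}f_t],\mu\rangle\,\ud u .
\end{align*}
The last expression is symmetric in $s$ and $t$, so it gives the covariance for all $s,t$. Integrate it against $\gamma(\ud s)\gamma(\ud t)$. All the integrands are bounded, so Fubini's theorem and the bilinearity of $\vartheta$ yield \eqref{var}.\qed

\subsection{The covariance in the small regime}\label{A2}

Let $\chi(v):=1\wedge\e^{\lambda_1v}$, so that $K_v=M_{v^+}[\tilde f]-\lambda_1^{-1}\bar f\chi(v)\varphi$. Expanding the integral in \eqref{Gamma2} gives four terms. They converge absolutely, because $\|M_v[\tilde f]\|\le c\,\e^{\lambda v}$ with $\lambda<\lambda_1/2$.

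The term containing $M$ twice is $\sigma(d)$. The term containing $\varphi$ twice is $\bar f^{\,2}\kappa(d)$, since splitting the line at $-d$ and $0$ gives
\[
\int_\R\e^{-\lambda_1v}\chi(v)\chi(v+d)\,\ud v=\frac1{\lambda_1}+d+\frac1{\lambda_1}.
\]
The two mixed terms are
\begin{align*}
-\frac{\bar f}{\lambda_1}\int_0^\infty\e^{-\lambda_1v}Q(M_v[\tilde f],\varphi)\,\ud v&=\bar f\,\varsigma(0),\\
-\frac{\bar f}{\lambda_1}\int_{-d}^\infty(1\wedge\e^{-\lambda_1v})\,Q(\varphi,M_{v+d}[\tilde f])\,\ud v&=\bar f\,\varsigma(d).
\end{align*}
Thus \eqref{Gamma2} equals \eqref{Gamma}.\qed

\subsection{Right continuity of the martingales}\label{A3}

Let $g$ and $\lambda$ be as in Lemma \ref{lem:mart}, and take $q>\lambda\vee\lambda_1$. The potentials
\[
F^\pm(\nu):=\pp_\nu\Big[\int_0^\infty\e^{-qt}X_t(g^\pm)\,\ud t\Big],\qquad\nu\in\mf,
\]
are finite $q$-excessive functions of $X$. Excessive functions of a right process are almost surely right continuous along its paths \cite[Appendix A.3]{Li11}. Since $\nu(g)=(q-\lambda)(F^+(\nu)-F^-(\nu))$, the map $t\mapsto X_t(g)$ is almost surely right continuous.\qed

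\end{document}
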